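\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\I}{\mathcal I}
\newcommand{\Sym}{\mathcal S}
\newcommand{\Reg}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\op}{\oplus}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Mpres}[2]{\textup{\textsf{Mon}}\langle #1:#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\ent}{ent}

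\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Presentations for monoids of binary relations\\ and partitioned binary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for towers of monoids lying between the symmetric inverse monoids $\I_n$ and the monoids $\B_n$ of all binary relations. If a tower consists of partial maps, or of their converses, then a bounded number of defining relations suffices; every other tower needs $2^{\Theta(n^2)}$. For $\B_n$ itself the least number of defining relations is asymptotic to $2^{2n^2}/(n!)^3$, and for the monoid $\PB_n$ of partitioned binary relations it is asymptotic to twice this. We give presentations attaining both values.
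\end{abstract}

\tableofcontents

\section{Introduction}

The classical monoids of transformations and diagrams have compact presentations by generators and relations. The first examples, for the symmetric inverse monoid $\I_n$ and for the full and partial transformation monoids, are over sixty years old; see \cite{Popova} and \cite[Chapter 9]{GM}. Clark and East \cite{CE} survey the many later examples, and add to them the wreath products of an arbitrary monoid with $\I_n$, with its singular ideal, and with the symmetric inverse category. They point to two families missing from the list: the monoids $\B_n$ of binary relations \cite{PW}, and the monoids $\PB_n$ of partitioned binary relations. The latter were introduced by Martin and Mazorchuk \cite{MM} as a common home for the relation, partition, Brauer and Temperley--Lieb monoids.

Generating sets of $\B_n$ have been studied at length. By a theorem of Devadze and Konieczny \cite{Devadze,Konieczny}, a smallest one consists of four standard relations together with one \emph{prime} relation \cite{dCG} from each double coset of the symmetric group $\Sym_n$ that contains primes. Its size grows super-exponentially, and is known for $n\leq8$ \cite{HMSW}; in fact almost all relations are prime \cite{Shitov}. The four standard relations on their own generate the submonoid $\Reg_n$ generated by all regular elements \cite{KR}. One might therefore hope that the primes are the only obstacle, and that $\Reg_n$ has a short presentation, like those of matrix groups in terms of elementary matrices.

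Much less is known about the least number $\rel(S)$ of relations needed to define a monoid $S$, where the generating set may be chosen freely. Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} showed that $\rel(\Sym_n)$ is bounded. Aird, Mitchell and Whyte \cite{AMW} give upper and lower bounds, all of them small constants, for the number of further relations needed for $\I_n$ and the transformation monoids. For $\B_n$ and $\Reg_n$ we are not aware of any earlier growing lower bound beyond what follows by counting generators.

This paper settles the asymptotic size of presentations for the two missing families, and locates the point between $\I_n$ and $\B_n$ at which short presentations cease to exist. Call a sequence of monoids $\I_n\leq V_n\leq\B_n$ a \emph{tower} if it is closed under adjoining a fixed point. Our results are as follows.
\begin{itemize}
\item If a tower consists of partial maps, or of converses of partial maps, then $\rel(V_n)=O(1)$. For every other tower, $\rel(V_n)=2^{\Theta(n^2)}$ (Theorem \ref{thm:dichotomy}).
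\item Every submonoid of $\B_n$ containing the elementary matrices needs at least $2^{n^2/2-O(n\log n)}$ relations (Theorem \ref{thm:elem}). This includes the four-generated monoid $\Reg_n$.
\item We have $\rel(\B_n)=(1+o(1))\,2^{2n^2}/(n!)^3$ (Theorem \ref{thm:Bn}). The value is attained by the multiplication table reduced modulo the units, so no presentation is asymptotically better than that one.
\item Every presentation for $\B_n$ extends explicitly to one for $\PB_n$ (Theorem \ref{thm:PBn}). This construction attains the optimum $\rel(\PB_n)=(2+o(1))\,2^{2n^2}/(n!)^3$ (Theorem \ref{thm:PBn2}).
\end{itemize}

The main new idea is in the lower bound for towers, where there may be no primes to count. A word in the generators can be read as a computation using $n$ registers. Applying a random $m\times m$ relation in small steps requires nearly $2m$ registers at some moment, much as in pebbling arguments for space complexity. If $n$ is close to $3m$, then two such computations on disjoint sets commute, but they cannot be interleaved. Any derivation of their commutativity must therefore involve a generator or relation that encodes a substantial part of the random relation.

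Section \ref{sec:prelim} collects definitions and tools. Section \ref{sec:maps} gives bounded presentations for towers of partial maps and, using \cite{CE}, for their wreath products. Section \ref{sec:relations} proves the two general lower bounds and the dichotomy. Sections \ref{sec:Bn} and \ref{sec:PBn} treat $\B_n$ and $\PB_n$, and are independent of Sections \ref{sec:maps} and \ref{sec:relations}.

\section{Preliminaries}\label{sec:prelim}

We fix notation for relations (Subsection \ref{sub:rel}) and presentations (Subsection \ref{sub:pres}), and then record some properties of random relations (Subsection \ref{sub:rect}).

\subsection{Binary relations and towers}\label{sub:rel}

Let $\bn=\{1,\ldots,n\}$. Relations are composed from left to right, and are identified with Boolean matrices and with sets of directed edges. We write $+$ for union, $\op$ for block diagonal sum, and $\al\tr$ for the converse of $\al$. The identity of $\B_n$ is $\id$ or $\id_n$. For $A\sub\bn$, we write $\id_A$ for the identity map on $A$, and $e_A=\id_{\bn\sm A}$; also $e_i=e_{\{i\}}$. The matrix units are $E_{ij}=\{(i,j)\}$, and the \emph{elementary matrices} are $t_{ij}=\id+E_{ij}$ for $i\neq j$.

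The group of units of $\B_n$ is $\Sym_n$, and $\Sym_n\leq\I_n\leq\PT_n\leq\B_n$, where $\PT_n$ is the monoid of partial maps. The \emph{corank} of $\al\in\PT_n$ is $\crk(\al)=n-|\im(\al)|$. It satisfies
\[
\max(\crk(\al),\crk(\be))\leq\crk(\al\be)\leq\crk(\al)+\crk(\be).
\]
A \emph{tower} is a sequence of monoids $(V_n)_{n\geq1}$ such that $\I_n\leq V_n\leq\B_n$, and $\al\op\id_1\in V_{n+1}$ for all $\al\in V_n$.

The non-units of a finite monoid form an ideal (or the empty set). A non-unit is \emph{prime} if it is not a product of two non-units. A prime $\pi$ of $\B_n$ has no zero row or column, since otherwise $\pi=e_i\pi$ or $\pi=\pi e_i$ for some $i$.

\subsection{Presentations}\label{sub:pres}

A monoid $S$ has presentation $\Mpres XR$ if there is a surjective morphism $X^*\to S$ whose kernel is the congruence $\sim$ generated by $R$. We always write this morphism as $w\mapsto\ol w$, and we denote the empty word by $\iota$. For finite $S$, let $\rel(S)$ be the least value of $|R|$ over all presentations. The abelian group with the same presentation as a finite monoid is finite, so
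\begin{equation}\label{eq:XR}
|X|\leq|R|\qquad\text{in any presentation of a finite monoid.}
\end{equation}

Now let $S$ be a finite monoid with group of units $G$. Let $G\sub U\sub S$, and assume that every factor of an element of $U$ lies in $U$. Let $\widehat U$ be the monoid with generators $[\al]$ ($\al\in U$) and relations
\[
[1]=\iota\qquad\text{and}\qquad[\al][\be]=[\al\be]\quad\text{whenever $\al\be\in U$.}
\]
We say that $U$ \emph{defines} $S$ if the natural morphism $\widehat U\to S$ is an isomorphism. Certainly $S$ defines itself. We need the following two known results. For the first see \cite[Main Theorem and Section 3]{RY}, which draws on the classical presentations. The second is proved for group presentations in \cite{GKKL}, and one obtains monoid presentations by adjoining formal inverses.

\begin{theorem}\label{thm:depth}
If $S$ is $\I_n$ or $\PT_n$, and if $H\geq2$, then the elements of corank at most $H$ define $S$. \qed
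\end{theorem}

\begin{theorem}\label{thm:GKKL}
The numbers $\rel(\Sym_n)$ are bounded. \qed
\end{theorem}

The presentation of $\widehat U$ can be compressed using the units. The group $G^3$ acts on $S\times S$ by $(\al,\be)\mapsto(g\al h^{-1},h\be k^{-1})$, and we call the orbits \emph{classes of pairs}. We choose:
\begin{itemize}
\item a presentation $\Mpres{X_G}{R_G}$ for $G$, and a word $w_g\in X_G^*$ representing each $g\in G$;
\item a set $T$ of representatives of the double cosets $G\al G$ in $U\sm G$, and a letter $x_\tau$ with $\ol x_\tau=\tau$ for each $\tau\in T$;
\item a generating set $\Sigma_\tau$ of the stabiliser $\{(g,h)\in G^2:g\tau h^{-1}=\tau\}$ for each $\tau\in T$;
\item a word $w_\al$ of the form $w_gx_\tau w_h$ representing each $\al\in U\sm G$;
\item a set $\Pi$ of representatives of the classes of pairs $(\al,\be)$ of non-units with $\al\be\in U$.
\end{itemize}
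Let $X_U=X_G\cup\{x_\tau:\tau\in T\}$, and let $R_U$ consist of $R_G$ and the relations
\begin{align}
\label{U1} w_gx_\tau w_{h^{-1}}&=x_\tau&&\text{for $\tau\in T$ and $(g,h)\in\Sigma_\tau$,}\\
\label{U2} w_\al w_\be&=w_{\al\be}&&\text{for $(\al,\be)\in\Pi$.}
\end{align}

\begin{lemma}\label{lem:U}
If $U$ defines $S$, then $S$ has presentation $\Mpres{X_U}{R_U}$.
\end{lemma}

\begin{proof}
The relations hold in $S$. By $R_G$, relation \eqref{U1} follows for every $(g,h)$ in the stabiliser of $\tau$. Hence two words representing the same element are $\sim$-equivalent, provided that each has at most one letter outside $X_G$. Together with \eqref{U2}, this gives $w_\al w_\be\sim w_{\al\be}$ whenever $\al\be\in U$. So $[\al]\mapsto w_\al$ induces a surjective morphism $\widehat U\to X_U^*/{\sim}$. Its composite with $X_U^*/{\sim}\to S$ is an isomorphism, so both maps are isomorphisms.
\end{proof}

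\subsection{Rectangles}\label{sub:rect}

A \emph{rectangle} is a relation of the form $I\times J$. Suppose $W\in\B_m$ factorises as $W=PQ$, where $P$ is $m\times n$ and $Q$ is $n\times m$. Then $W$ is the union of the $n$ rectangles
\[
\{i:(i,u)\in P\}\times\{j:(u,j)\in Q\}\qquad(u\in\bn),
\]
which we call the rectangles of $(P,Q)$. A rectangle $I\times J$ is \emph{horizontal} if $|I|=1<|J|$, and \emph{vertical} if $|J|=1<|I|$.

Fix $0<p\leq\frac12$. A rectangle $I\times J\in\B_m$ is \emph{small} if it is empty, or if $\min(|I|,|J|)\leq\sqrt m$ and $\max(|I|,|J|)\leq\frac43p^2m$. Call $W\in\B_m$ \emph{typical} if it has no zero row or column, and every rectangle contained in $W$ is horizontal, vertical or small. We write $\ent(x)=-x\log_2x-(1-x)\log_2(1-x)$.

\begin{lemma}\label{lem:typical}
As $m\to\infty$, there are at most $2^{(\ent(4p^2/3)+o(1))m}$ small rectangles. If the entries of $W\in\B_m$ are independently $1$ with probability $p$, then $W$ is typical with probability $1-o(1)$.
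\end{lemma}

\begin{proof}
An $m$-set has $2^{o(m)}$ subsets of size at most $\sqrt m$, and at most $2^{\ent(x)m}$ subsets of size at most $xm$ when $x\leq\frac12$. This gives the first claim.

The probability of a zero row or column is at most $2m(1-p)^m$. By Hoeffding's inequality, the probability that some two rows, or some two columns, have more than $\frac43p^2m$ common $1$s is at most $m^2\exp(-2p^4m/9)$. With $l=\lceil\sqrt m\rceil$, the probability that $W$ contains an $l\times l$ rectangle is at most $m^{2l}p^{l^2}$. All three bounds tend to $0$. If none of these events occurs, and $m$ is large enough for $1\times1$ rectangles to be small, then $W$ is typical.
\end{proof}

\section{Towers of partial maps}\label{sec:maps}

This section proves the positive half of the dichotomy (Theorem \ref{thm:tame}), and then extends it to wreath products (Corollary \ref{cor:wreath}).

\subsection{Bounded presentations}

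\begin{theorem}\label{thm:tame}
If $(V_n)$ is a tower with $V_n\leq\PT_n$ for all $n$, then the numbers $\rel(V_n)$ are bounded.
\end{theorem}

\begin{proof}
We first show that it suffices to find a constant $L$ such that, for every $n$, the set $U=\{\al\in V_n:\crk(\al)\leq L\}$ defines $V_n$.

Draw $\al\in U$ as a graph with two rows of vertices. All but at most $2L$ vertices of each row lie in components consisting of a single edge. The double coset of $\al$ is determined by the graph up to row-preserving isomorphism, so $|T|$ is bounded in terms of $L$. The stabiliser of $\al$ is the group of row-preserving automorphisms. This is the direct product of a symmetric group and a group of order at most $((2L)!)^2$, so it has a generating set of bounded size. Likewise, a pair from $U$ is a graph with three rows, in which all but at most $4L$ vertices of each row lie in components that are two-edge paths from top to bottom. So $|\Pi|$ is bounded, and Lemma \ref{lem:U} and Theorem \ref{thm:GKKL} give the result.

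If $V_n=\I_n$ for all $n$, then $L=2$ works by Theorem \ref{thm:depth}. Otherwise some $V_k$ contains a non-injective map, and multiplying by partial permutations gives $\mu=E_{11}+E_{21}\in V_k$. Fix this $k$. Suppose $|A|\leq n-k$, and let $i,j\in A$ be distinct. The map with domain $A$ that sends $j$ to $i$ and fixes the other points lies in $\I_n(\mu\op\id_{n-k})\I_n$. Every map with domain of size at most $n-k$ is a product of such maps and partial permutations. Since $\I_n$ is generated by elements of corank at most $1$, we obtain:
\begin{equation}\label{eq:free}
\text{if $\be\in\PT_n$ and $|\dom(\be)|\leq n-k$, then $\be$ is a product of elements of $V_n$ of corank $\leq k$.}
\end{equation}

\begin{lemma}\label{lem:gen}
There is a constant $K\geq k$ such that each $V_n$ is generated by its elements of corank at most $K$.
\end{lemma}

\begin{proof}
The \emph{type} of a partial map is the sequence $(d;\lambda_1,\lambda_2,\ldots)$, where $d$ is the number of points outside its domain, and $\lambda_1\geq\lambda_2\geq\cdots$ lists the numbers $|F|-1$ for its non-empty fibres $F$, followed by zeros. The corank is the sum of these entries, and adjoining a fixed point does not change the type. By Higman's lemma \cite{Higman}, any set of types has only finitely many minimal members in the componentwise order. Apply this to the types of the elements of $\bigcup_nV_n$ of corank at least $k$, and choose $K\geq k$ so that all the minimal types occur in $V_K$.

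Let $\al\in V_n$ have corank greater than $K$, so that $n>K$. There is $\al_0\in V_n$ with $k\leq\crk(\al_0)\leq K$ whose type lies below that of $\al$. After multiplying $\al_0$ on the left by a permutation, we may assume that $\dom(\al)\sub\dom(\al_0)$, and that each fibre of $\al_0$ with at least two points lies in a fibre of $\al$. Then $\al=\al_0\be$ for some $\be\in\PT_n$ with $\dom(\be)\sub\im(\al_0)$, and \eqref{eq:free} applies to $\be$.
\end{proof}

We resume the proof of the theorem. Put $H=2(k+K)$ and $L=2(k+H)$, and let $U$ be as above. By Lemma \ref{lem:gen}, $\widehat U$ is generated by the $[\al]$ with $\crk(\al)\leq K$; we call these the \emph{basic} generators. The natural morphism $\widehat U\to V_n:w\mapsto\ol w$ is surjective, and we prove in three steps that it is injective.

\medskip\noindent{\bf Step 1.} \emph{If $w\in\widehat U$, $|A|\leq L$ and $A\cap\im(\ol w)=\varnothing$, then $w[e_A]=w$.}

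Since $[e_A]=\prod_{i\in A}[e_i]$, we may assume $A=\{i\}$. We use induction on the length of $w$ as a product of basic generators; for length $0$ there is no such $i$. Write $w=w'[\al]$, and let $B=i\al^{-1}$. Then $\al e_i=e_B\al$ has corank at most $K+1$, and $B\cap\im(\ol w')=\varnothing$. Hence $w[e_i]=w'[e_B][\al]=w'[\al]=w$.

\medskip\noindent{\bf Step 2.} \emph{The whole of $\PT_n$ acts on $N=\{w\in\widehat U:\crk(\ol w)\geq k\}$.}

For $w\in N$ and $\be\in\PT_n$ with $\crk(\be)\leq H$, choose a set $A$ of $k$ points outside $\im(\ol w)$, and put
\[
w*\be=w[e_A\be].
\]
Here $e_A\be\in U$ by \eqref{eq:free}. For another choice $A'$, Step 1 shows that $w[e_A\be]$ and $w[e_{A'}\be]$ both equal $w[e_{A\cup A'}\be]$. So $w*\be$ is a well-defined element of $N$, with image $\ol w\be$. Step 1 also gives $w*\be=w[\be]$ if $\be\in V_n$; in particular $w*\id=w$.

Suppose $\crk(\be\ga)\leq H$. Choose a set $A'$ of $k$ points outside $\im(\ol w\be)$, and let $B=A'\be^{-1}$, which is disjoint from $\im(\ol w)$. The map $e_A\be e_{A'}\ga=e_Be_A\be\ga$ has corank at most $L$, so
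\[
(w*\be)*\ga=w[e_A\be][e_{A'}\ga]=w[e_B][e_A\be\ga]=w*(\be\ga).
\]
By Theorem \ref{thm:depth}, $*$ extends to a right action of $\PT_n$ on $N$, and $\ol{w*\be}=\ol w\be$ for all $\be\in\PT_n$.

\medskip\noindent{\bf Step 3.} \emph{If $w,w'\in\widehat U$ and $\ol w=\ol w'$, then $w=w'$.}

If $\crk(\ol w)<k$, then $w=[\ol w]=w'$. Otherwise write $w$ and $w'$ in the basic generators, and take the shortest prefixes of corank at least $k$. This gives
\[
w=[\al]*\be\qquad\text{and}\qquad w'=[\al']*\be',
\]
where $\al,\al'\in V_n$ have coranks between $k$ and $k+K$, and $\al\be=\al'\be'$.

Regard a partial map as a total map on $\bn\cup\{0\}$ that sends $0$ and all undefined points to $0$. Its kernel is obtained from the equality relation by a number of merges equal to its corank. Let $\theta\in\PT_n$ have as its kernel the join of the kernels of $\al$ and $\al'$. Then $\crk(\theta)\leq H$, and there are $\ga,\ga',\eta\in\PT_n$ with
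\[
\theta=\al\ga=\al'\ga'\qquad\text{and}\qquad\theta\eta=\al\be=\al'\be'.
\]
As $\crk(\ga)\leq H$, the definition of $*$ gives $[\al]*\ga=[\theta]$. For $e=\id_{\im(\al)}$ we have $[\al]*e=[\al]$ and $e\be=e\ga\eta$. Therefore
\[
w=[\al]*(e\be)=[\al]*(e\ga\eta)=[\theta]*\eta.
\]
In the same way $w'=[\theta]*\eta$, so $w=w'$.
\end{proof}

\subsection{Wreath products}

For a monoid $M$ and a submonoid $S\leq\PT_n$, the wreath product $M\wr S$ consists of the maps $\al\in S$ with each point of $\dom(\al)$ labelled by an element of $M$. Labels are multiplied along paths when maps are composed. For $a\in M$, let $a^{(i)}$ be the identity map with label $a$ at $i$ and label $1$ elsewhere.

\begin{corollary}\label{cor:wreath}
Let $M$ be a finitely presented monoid, and $(V_n)$ a tower of partial maps. Then the monoids $M\wr V_n$ $(n\geq2)$ have presentations with bounded numbers of generators and relations.
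\end{corollary}

\begin{proof}
Let $M$ have finite presentation $\Mpres{X_M}{R_M}$. Clark and East \cite[Subsection 3.3]{CE} show that a presentation for $M\wr\I_n$ is obtained from one for $\I_n$ by adding the following: the generators $x\in X_M$, representing $\ol x^{(1)}$; the relations $R_M$; relations saying that each $x$ commutes with the stabiliser of $1$ in $\Sym_n$; and
\[
xsys=sysx,\qquad e_1sxs=sxse_1,\qquad e_1x=xe_1=e_1\qquad(x,y\in X_M),
\]
where $s=(1,2)$. The stabiliser is generated by two elements, so this is a bounded list. Add it to the presentation for $V_n$ constructed above, with elements of $\I_n$ written as words. All relations of $M\wr\I_n$ then follow, so we may use the notation $x^{(i)}$.

When $n>2L$, we may choose each $\tau\in T$ to have the form $\tau'\op\id_{n-2L}$. Add the valid relations
\[
x_\tau\, x^{(i)}=\Big(\prod_{j\tau=i}x^{(j)}\Big)x_\tau\qquad\text{for $\tau\in T$, $x\in X_M$ and $i\leq\min(n,2L+1)$.}
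\]
For larger $i$ they follow on conjugating by $(2L+1,i)$, which commutes with $\tau$. Every word can now be put in the form $a_1^{(1)}\cdots a_n^{(n)}\al$, with $a_i\in M$ and $\al\in V_n$. For $i\notin\dom(\al)$ we have $\al=e_i\al$, so we may take $a_i=1$. Distinct such forms represent distinct elements, and every element of $M\wr V_n$ arises.
\end{proof}

\section{Towers of relations}\label{sec:relations}

We now turn to lower bounds. Subsection \ref{sub:cuts} describes an invariant of words. We use it once with random relations, to complete the dichotomy, and once with explicit relations, to obtain a stronger bound for monoids containing all the elementary matrices.

\subsection{Cuts}\label{sub:cuts}

Let $S$ be a submonoid of $\B_n$ with a finite presentation $\Mpres XR$, and put
\[
\M=\{\id\}\cup\{\ol x:x\in X\}\cup\{\ol u:(u,v)\in R\}.
\]
By \eqref{eq:XR}, $|\M|\leq2|R|+1$. A \emph{cut} of $Z\in\B_n$ is a pair $(P,Q)\in\B_n\times\B_n$ with $PQ=Z$. Whenever $Z=PMQ$ in $\B_n$, we say that there is an \emph{$M$-step} from the cut $(P,MQ)$ to the cut $(PM,Q)$.

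\begin{lemma}\label{lem:cuts}
Suppose each cut of $Z$ is given exactly one label, which is `early', `late', or a colour, in such a way that:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=12mm]
\item\label{C1} $(\id,Z)$ is early and $(Z,\id)$ is late;
\item\label{C2} every step to an early cut starts at an early cut, and every step from a late cut ends at a late cut;
\item\label{C3} for $M\in\M$, no $M$-step goes from an early cut to a late cut, or joins cuts of two different colours.
\end{enumerate}
Then all coloured cuts $(P,Q)$ with $P,Q\in S$ have the same colour.
\end{lemma}

\begin{proof}
Let $w\in X^*$ represent $Z$. Each splitting $w=w_1w_2$ gives a cut $(\ol w_1,\ol w_2)$. By \ref{C1} and \ref{C2}, these cuts, read in order, form a non-empty run of early cuts, then a run of coloured cuts, and then a non-empty run of late cuts. By \ref{C3}, the middle run is non-empty and has a single colour, which we call the colour of $w$. It suffices to show that applying a relation does not change this colour.

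Let $w=sut$ and $w'=svt$, with $(u,v)\in R$. The cuts $(\ol s,\ol{ut})$ and $(\ol{su},\ol t)$ belong to both words, so we are done if either is coloured. Otherwise, by \ref{C2} and \ref{C3}, they are both early or both late. In the first case the coloured cuts of $w$ come from splittings inside $t$, and in the second from splittings inside $s$. In both cases they are also cuts of $w'$.
\end{proof}

\subsection{First lower bound}

\begin{theorem}\label{thm:space}
There is a constant $c>0$ such that the following holds for all large $m$ and all $2m\leq n\leq\frac72m$. If a submonoid $S$ of $\B_n$ contains $W\op\id_m\op\,0$ and $\id_m\op\,W\op0$ for every $W\in\B_m$, then $\rel(S)\geq2^{cm^2}$.
\end{theorem}

\begin{proof}
Since $\ent(4p^2/3)=o(p)$ as $p\to0$, we may fix $0<p\leq\frac12$ with $7\ent(4p^2/3)<p/128$. The words `small' and `typical' refer to this $p$.

Let $W=PQ\in\B_m$, where $P$ is $m\times n$ and $Q$ is $n\times m$. We say that $(P,Q)$ \emph{holds} row $i$ if one of its rectangles is horizontal and lies in row $i$. It \emph{holds} column $j$ if one of its rectangles is vertical and lies in column $j$. If $W=PMQ$ with $M\in\B_n$, then
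\begin{equation}\label{eq:mono}
\begin{gathered}
\text{every row held by $(PM,Q)$ is held by $(P,MQ)$, and}\\
\text{every column held by $(P,MQ)$ is held by $(PM,Q)$.}
\end{gathered}
\end{equation}
Indeed, suppose the $v$th rectangle of $(PM,Q)$ is $\{i\}\times J$ with $|J|\geq2$. Choose $u$ with $(i,u)\in P$ and $(u,v)\in M$. Column $u$ of $P$ is contained in column $v$ of $PM$, and row $u$ of $MQ$ contains row $v$ of $Q$. So the $u$th rectangle of $(P,MQ)$ is $\{i\}\times J'$ with $J\sub J'$. The claim for columns is dual.

Say that $M\in\B_n$ \emph{bridges} $W$ if there is a factorisation $W=PMQ$ in which at least $m/8$ columns are not held by $(P,MQ)$, and at least $m/8$ rows are not held by $(PM,Q)$.

\begin{lemma}\label{lem:bridge}
Let the entries of $W\in\B_m$ be independently $1$ with probability $p$. For large $m$ and any fixed $M\in\B_n$, the probability that $W$ is typical and bridged by $M$ is at most $2^{-pm^2/128}$.
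\end{lemma}

\begin{proof}
Suppose $W$ is typical, and take a factorisation $W=PMQ$ as in the definition. Let $I$ be the set of rows not held by $(PM,Q)$, and $J$ the set of columns not held by $(P,MQ)$. Write $F_u$ and $F'_u$ ($u\in\bn$) for the rectangles of $(P,MQ)$ and $(PM,Q)$, respectively. Define partial maps $f$ and $g$ on $\bn$ by $f(u)=i$ if $F_u$ is horizontal in row $i$, and $g(v)=j$ if $F'_v$ is vertical in column $j$. Let $W'$ be the union of all the small rectangles among the $F_u$ and $F'_u$, together with
\[
\{(f(u),g(v)):(u,v)\in M,\ u\in\dom(f),\ v\in\dom(g)\}.
\]
Clearly $W'\sub W$, and we claim that $W$ and $W'$ agree on $I\times J$. Let $(i,j)\in W\cap(I\times J)$, and choose $u,v$ with $(i,u)\in P$, $(u,v)\in M$ and $(v,j)\in Q$. Then $(i,j)\in F_u\cap F'_v$. Now $F_u$ is not vertical, since $j\in J$, and $F'_v$ is not horizontal, since $i\in I$. So either one of them is small, or else $f(u)=i$ and $g(v)=j$. In each case $(i,j)\in W'$, as claimed.

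Thus at least $m^2/64$ entries of $W$ are prescribed by $I$, $J$, $f$, $g$ and a list of $2n\leq7m$ small rectangles (padded with empty ones). By Lemma \ref{lem:typical}, the number of choices for these data is at most
\[
4^m(m+1)^{2n}\,2^{(7\ent(4p^2/3)+o(1))m^2}\leq2^{pm^2/128}.
\]
For each choice, the prescribed entries occur with probability at most $(1-p)^{m^2/64}\leq2^{-pm^2/64}$. The lemma follows.
\end{proof}

To prove the theorem, suppose $S$ has a presentation with $|\M|<\frac12\cdot2^{pm^2/128}$. We derive a contradiction, which shows that $c=p/200$ works. By Lemmas \ref{lem:typical} and \ref{lem:bridge}, some $W\in\B_m$ is bridged by no member of $\M$. Fix this $W$.

Give a factorisation $W=PQ$ the \emph{state} $0$ if at least $m/8$ columns are not held, $2$ if at least $m/8$ rows are not held, and $1$ otherwise. The first two cases are exclusive, because $\id$ does not bridge $W$. By \eqref{eq:mono}, the state never decreases from $(P,MQ)$ to $(PM,Q)$. If $M\in\M$ then it increases by at most $1$, because $M$ does not bridge $W$.

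Let $Z=W\op W\op0\in\B_n$, and let $(P,Q)$ be a cut of $Z$. For $k=1,2$, let $P_k$ consist of the $k$th block of $m$ rows of $P$, and $Q_k$ of the $k$th block of $m$ columns of $Q$. Then $W=P_kQ_k$; let $s_k$ be the state of this factorisation. Since $P_1Q_2=0$, for each $u\in\bn$ at most one of the two factorisations has a non-empty $u$th rectangle. Each rectangle accounts for at most one held row or column, so the two factorisations together hold at most $n\leq\frac72m$ rows and columns. A factorisation in state $1$ holds more than $\frac74m$ of them. Consequently
\[
(s_1,s_2)\neq(1,1).
\]
Call the cut early if $(s_1,s_2)=(0,0)$, and late if $(s_1,s_2)=(2,2)$. Otherwise $s_1\neq s_2$, and we colour the cut by the sign of $s_1-s_2$.

If $P_k$ has at most one $1$ in each column, then there are no vertical rectangles, so $s_k=0$. Dually, $s_k=2$ if $Q_k$ has at most one $1$ in each row. This gives \ref{C1}, and \ref{C2} holds because states never decrease. In an $M$-step with $M\in\M$, each $s_k$ increases by $0$ or $1$, so $s_1-s_2$ changes by at most $1$; this gives \ref{C3}.

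Finally, let $Z_1=W\op\id_m\op\,0$ and $Z_2=\id_m\op\,W\op0$, both of which lie in $S$. The cuts $(Z_1,Z_2)$ and $(Z_2,Z_1)$ have states $(2,0)$ and $(0,2)$. Their colours differ, contradicting Lemma \ref{lem:cuts}.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $c'>0$ such that every tower $(V_n)$ satisfies exactly one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_n\sub\PT_n$ for all $n$, or $V_n\tr\sub\PT_n$ for all $n$, and the numbers $\rel(V_n)$ are bounded;
\item $2^{c'n^2}\leq\rel(V_n)\leq2^{2n^2}+1$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking converses is an anti-isomorphism, so Theorem \ref{thm:tame} deals with both kinds of tower in (i). In any other tower, some $V_k$ contains both a matrix with two $1$s in a row and a matrix with two $1$s in a column. Since $\I_k\leq V_k$, it contains $\delta=E_{11}+E_{12}$ and $\mu=E_{11}+E_{21}$.

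Let $n$ be large, $m=\lfloor(n-k)/3\rfloor$ and $A=\{1,\ldots,3m\}$; note that $n\notin A$. For distinct $i,j\in A$ we have
\[
\id_A+E_{in}\in\I_n(\delta\op\id_{n-k})\I_n\qquad\text{and}\qquad\id_A+E_{nj}\in\I_n(\mu\op\id_{n-k})\I_n,
\]
so $V_n$ contains their product $\id_A+E_{ij}$. Given $W\in\B_m$, it therefore contains
\[
\id_A\prod_{(i,j)\in W}(\id_A+E_{i,2m+j})=\begin{pmatrix}\id_m&0&W\\0&\id_m&0\\0&0&\id_m\end{pmatrix}\op0.
\]
Multiply this on the left by $\id_{2m}\op\,0$, and on the right by the partial permutation given by $m+j\mapsto m+j$ and $2m+j\mapsto j$ for $1\leq j\leq m$. The result is $W\op\id_m\op\,0$, and conjugating by a permutation gives $\id_m\op\,W\op0$. As $n\leq\frac72m$ for large $n$, Theorem \ref{thm:space} gives the lower bound in (ii), with $c'=4c/49$. The upper bound comes from the multiplication table.
\end{proof}

\subsection{Second lower bound}

The next result does not assume that the monoid contains $\I_n$, or even $\Sym_n$. The relations in its proof express the fact that a value can be stored in either of two registers while a long computation takes place.

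\begin{theorem}\label{thm:elem}
Let $S$ be a submonoid of $\B_n$ containing every $t_{ij}$. Put $\ell=\lceil\log_2n\rceil$ and $m=n-2\ell-4$, and assume $m\geq2$. Then
\[
2\rel(S)+1\geq2^{\binom m2}/(n!)^2.
\]
In particular, $\rel(S)\geq2^{n^2/2-O(n\log n)}$.
\end{theorem}

\begin{proof}
Name the $n$ points $a,b,r_1,r_2$, $y_1,\ldots,y_\ell$, $z_1,\ldots,z_\ell$ and $v_0,\ldots,v_{m-1}$. For $0\leq i<m$, let $D(i)\sub\{1,\ldots,\ell\}$ be the set of positions of the $1$s in the binary expansion of $i$. If $i<j$, then $D(j)\not\sub D(i)$.

Let $W\sub\{(v_i,v_j):i<j\}$ and $k\in\{1,2\}$. Define reflexive relations $F_1,\ldots,F_8$ by listing their edges other than loops, with $i$ and $l$ taking all permitted values:
\begin{align*}
F_1&:\ a\to r_k,&F_2&:\ z_l\to a,&F_3&:\ v_i\to z_l\ \ (l\in D(i)),&F_4&:\ \text{the edges of }W,\\
F_5&:\ y_l\to v_i\ \ (l\notin D(i)),&F_6&:\ b\to y_l,&F_7&:\ r_1\to b,\ r_2\to b,&F_8&:\ a\to r_1,\ a\to r_2.
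\end{align*}
Each is the product of the elementary matrices of its edges, so lies in $S$; for $F_4$, take the edges $(v_i,v_j)$ in order of decreasing $i$. Let $Z=F_1\cdots F_8$. A listed edge can be followed by a listed edge of a later factor only in the paths $a\to r_k\to b$ and $z_l\to a\to r_1,r_2$. So
\[
Z=F_2+\cdots+F_8+\{(a,b)\}+\{(z_l,r_1),(z_l,r_2):1\leq l\leq\ell\}.
\]
Thus $Z$ is reflexive and antisymmetric, and does not depend on $k$.

Let $(P,Q)$ be a cut of $Z$. The $n$ sets $\{u:(x,u)\in P,\ (u,x)\in Q\}$, one for each point $x$, are non-empty by reflexivity and pairwise disjoint by antisymmetry. So they are singletons, and there is a unique $\sigma\in\Sym_n$ such that $P\sigma^{-1}$ and $\sigma Q$ are both reflexive. We call $(P\sigma^{-1},\sigma Q)$ the \emph{normalisation} of the cut. If the two ends of an $M$-step are normalised by $\sigma$ and $\tau$, then the normalisations are joined by a $\sigma M\tau^{-1}$-step. Following the path from each point to itself shows that $\sigma M\tau^{-1}$ is also reflexive. In a factorisation of $Z$ into reflexive relations, every factor is contained in $Z$.

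Call a normalised cut $(P,Q)$ early if $(a,b)\in Q$, and late if $(a,b)\in P$.

\begin{lemma}\label{lem:pin}
Let $(P,Q)$ be a normalised cut. If it is early, then the only edge of $P$ leaving any $v_i$ is the loop. If it is late, then the only edge of $Q$ entering any $v_i$ is the loop.
\end{lemma}

\begin{proof}
Suppose $(a,b)\in Q$. Since $(z_l,b)\notin Z$, we have $(z_l,a)\notin P$. There is no path of length two in $Z$ from $z_l$ to $a$ through a third point, so $(z_l,a)\in Q$. Since $(v_i,a)\notin Z$, no edge $(v_i,z_l)$ lies in $P$. Now suppose $(v_i,v_j)\in P$ with $i<j$, and take $j$ maximal. Then the loop is the only edge of $P$ leaving $v_j$. For $l\in D(j)\sm D(i)$, the edge $(v_j,z_l)$ of $Z$ must therefore lie in $Q$. This gives $(v_i,z_l)\in Z$, a contradiction.

Suppose instead that $(a,b)\in P$. As above, we find in turn that $(b,y_l)\notin Q$, that $(b,y_l)\in P$, and that no edge $(y_l,v_i)$ lies in $Q$. If $(v_i,v_j)\in Q$ with $i<j$ and $i$ minimal, then $(y_l,v_i)\in P$ for $l\in D(j)\sm D(i)$. This gives the contradiction $(y_l,v_j)\in Z$.
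\end{proof}

By the lemma, if $M$ is reflexive and an $M$-step goes from an early normalised cut to a late one, then $M$ and $Z$ agree on the points $v_0,\ldots,v_{m-1}$. In particular, $M$ determines $W$.

Suppose now that $S$ has a presentation with $(n!)^2|\M|<2^{\binom m2}$. We can then choose $W$ so that no member of $\Sym_n\M\Sym_n$ agrees with $Z$ on these points. Since $\id\in\M$, no normalised cut is both early and late. Colour each normalised cut that is neither by the set
\[
\Gamma(P,Q)=\{u:(a,u)\in P,\ (u,b)\in Q\}\sub\{r_1,r_2\},
\]
and give every cut the label of its normalisation.

Conditions \ref{C1} and \ref{C2} are immediate, the latter because a normalised step has reflexive middle factor. The first part of \ref{C3} holds by the choice of $W$. For the second part, consider a normalised $M$-step between coloured cuts. Every point in the colour of either cut is joined by an edge of $M$ to a point in the colour of the other. As $M\sub Z$ has no edge between $r_1$ and $r_2$, the colours are equal.

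However, the cut $(F_1F_2,F_3\cdots F_8)$ has both entries in $S$, and has colour $\{r_k\}$. Taking $k=1$ and $k=2$ contradicts Lemma \ref{lem:cuts}.
\end{proof}

\begin{eg}
The monoid $\Reg_n$ is generated by $(1,2)$, $(1,2,\ldots,n)$, $e_1$ and $t_{21}$; see \cite{KR} or \cite[Section 3]{HMSW}. Its right Cayley graph gives a presentation with at most $4|\Reg_n|$ relations, so
\[
2^{n^2/2-O(n\log n)}\leq\rel(\Reg_n)\leq2^{n^2+2}.
\]
The same lower bound holds for the monoid generated by the $t_{ij}$ alone, and for the monoid generated by all the idempotents of $\B_n$.
\end{eg}

\section{\boldmath The monoid $\B_n$}\label{sec:Bn}

For the full monoid $\B_n$, the abundance of primes allows us to replace the bounds above by an asymptotic formula.

\subsection{Primes}

\begin{lemma}\label{lem:pairs}
Let $S$ be a finite monoid. Let $\Omega$ be a set of classes of pairs $(\pi,\rho)$ of primes for which $\pi\rho$ is also a product of three non-units. Then $\rel(S)\geq|\Omega|$.
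\end{lemma}

\begin{proof}
Take any presentation $\Mpres XR$. The \emph{weight} of a word is the number of its letters that represent non-units. Words representing units have weight $0$, and words representing primes have weight $1$. A word of weight $2$ splits as $w_1w_2$ with both parts of weight $1$, and the class of $(\ol w_1,\ol w_2)$ does not depend on the splitting. If this class lies in $\Omega$, we call it the \emph{label} of the word. All other words have label $\infty$. Form a graph on $\Omega\cup\{\infty\}$ with an edge joining the labels of $u$ and $v$ for each $(u,v)\in R$. It suffices to show that this graph is connected.

Suppose $sut$ has label $\omega\in\Omega$, and that $(u,v)$ or $(v,u)$ lies in $R$. If $u$ has weight at most $1$, then it represents a unit or a prime. So $v$ has the same weight, and $svt$ has label $\omega$. If $u$ has weight $2$, then $s$ and $t$ have weight $0$. So $u$ has label $\omega$, and $v$ has the same label as $svt$. In each case the label of $svt$ is equal or adjacent to $\omega$.

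Each $\omega\in\Omega$ is the label of some word, and this word is equivalent to one of weight at least $3$. Following a derivation until the label first becomes $\infty$ gives a path from $\omega$ to $\infty$.
\end{proof}

We claim no novelty for the next statement, which we know from a preprint of Shitov \cite{Shitov}. A proof is included so that nothing below depends on that preprint.

\begin{lemma}\label{lem:prime}
The monoid $\B_n$ has $(1-o(1))2^{n^2}$ primes.
\end{lemma}

\begin{proof}
Take $p=\frac12$ in Lemma \ref{lem:typical}. Almost all relations are typical non-units. As $\ent(1/3)<0.92$, there are at most $2^{0.92n}$ small rectangles for large $n$.

Suppose a typical $W$ equals $PQ$ for non-units $P,Q\in\B_n$. Let $(P,Q)$ have $r$ horizontal rectangles, $c$ vertical ones, and $f=n-r-c$ others, which are small. If $r=n$, then $P$ has exactly one $1$ in each column and no zero row, so it is a unit. Hence $r<n$, and dually $c<n$. At the cost of a factor of $2$ in the count, we may assume $r\geq c$. Put $a=n-r=c+f\geq1$.

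Choose a set $I$ of $a$ rows meeting no horizontal rectangle, and a set $J$ of $c$ columns containing all the vertical rectangles. Then $W$ is determined by $I$ and $J$, its $nr$ entries in rows outside $I$, its $ac$ entries in $I\times J$, and $f$ small rectangles. For given $r$ and $c$, the number of possibilities is therefore at most
\[
n^{2a}\,2^{nr+ac+0.92nf}=n^{2a}\,2^{n^2-rc-0.08nf}.
\]
From $n\leq2r+f$ we obtain $nc\leq2rc+nf$, and so $na\leq2(rc+nf)$. Thus $rc+0.08nf\geq0.04na$. The total number of such $W$ is at most
\[
2\cdot2^{n^2}\sum_{a\geq1}(a+1)\big(n^22^{-0.04n}\big)^a=o\big(2^{n^2}\big).\qedhere
\]
\end{proof}

\subsection[Presentation for $\B_n$]{\boldmath Presentation for $\B_n$}

Let $\Mpres{X_{\B_n}}{R_{\B_n}}$ be the presentation of Lemma \ref{lem:U} for $U=S=\B_n$. Here we use the Coxeter presentation for $\Sym_n$, and generating sets $\Sigma_\tau$ of least size.

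\begin{theorem}\label{thm:Bn}
Both $\rel(\B_n)$ and $|R_{\B_n}|$ are equal to $(1+o(1))\,2^{2n^2}/(n!)^3$.
\end{theorem}

\begin{proof}
For $g\in\Sym_n$, let $|g|$ be the number of points moved by $g$. A pair $(g,h)$ moves at least $n(|g|+|h|)/2$ points of $\bn\times\bn$, so it fixes at most $2^{n^2-n(|g|+|h|)/4}$ relations. Also,
\[
\theta:=\sum_{g\in\Sym_n}2^{-n|g|/4}\leq\sum_{a\geq0}n^a2^{-na/4}=1+o(1).
\]
The orbit-counting lemma now gives
\begin{equation}\label{eq:orbits}
|T|\leq\theta^2\,\frac{2^{n^2}}{(n!)^2}\qquad\text{and}\qquad|\Pi|\leq\theta^3\,\frac{2^{2n^2}}{(n!)^3}.
\end{equation}
There are $O(n^2)$ Coxeter relations, and $|\Sigma_\tau|\leq2\log_2n!$ for each $\tau$. Hence
\[
\rel(\B_n)\leq|R_{\B_n}|\leq(1+o(1))\,2^{2n^2}/(n!)^3.
\]

For the reverse inequality, let $\nabla=\bn\times\bn$. For $n\geq2$ this is a non-unit with $\nabla=\nabla^3$. The product of two independent, uniformly random relations differs from $\nabla$ with probability at most $n^2(3/4)^n$. By Lemma \ref{lem:prime}, there are therefore $(1-o(1))2^{2n^2}$ pairs of primes with product $\nabla$. A class contains at most $(n!)^3$ pairs, so the set $\Omega_n$ of classes of these pairs satisfies
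\begin{equation}\label{eq:Omega}
|\Omega_n|\geq(1-o(1))\,2^{2n^2}/(n!)^3.
\end{equation}
Lemma \ref{lem:pairs} completes the proof.
\end{proof}

\begin{remark}
Tietze transformations move a presentation onto any other generating set $Y$ at the cost of at most $|Y|$ extra relations. So the same asymptotic value is attained on every generating subset of $\B_n$, including the minimal ones of Devadze and Konieczny.
\end{remark}

\section{\boldmath The monoid $\PB_n$}\label{sec:PBn}

A partitioned binary relation \cite{MM} is a directed graph, with loops allowed, on an upper and a lower copy of $\bn$. To multiply two of them, one identifies the lower row of the first with the upper row of the second. The edges of the product record the walks between outer vertices whose edges come alternately from the two factors.

We write an element of $\PB_n$ as $(A,B,C,D)\in\B_n^4$. The four entries hold the upper-to-upper, upper-to-lower, lower-to-upper and lower-to-lower edges, respectively. If $\star$ denotes reflexive transitive closure, then the product $(A,B,C,D)(A',B',C',D')$ equals
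\begin{equation}\label{eq:product}
\big(A+B(A'D)^\star A'C,\ \ B(A'D)^\star B',\ \ C'(DA')^\star C,\ \ D'+C'D(A'D)^\star B'\big).
\end{equation}
The identity is $(0,\id,\id,0)$. The maps
\[
\be\mapsto\be\dn=(0,\be,\id,0)\qquad\text{and}\qquad\be\mapsto\be\up=(0,\id,\be\tr,0)
\]
are monoid embeddings of $\B_n$ with commuting images. They are interchanged by the automorphism of $\PB_n$ that reverses all edges. Our normal form will be the polarized factorisation of Martin and Mazorchuk \cite{MM}:
\begin{equation}\label{eq:polar}
(A,B,C,D)=(A,\id,\id,0)\cdot B\dn\cdot(C\tr)\up\cdot(0,\id,\id,D).
\end{equation}

\subsection[Presentation for $\PB_n$]{\boldmath Presentation for $\PB_n$}

Fix any presentation $\Mpres XR$ for $\B_n$, and words $w_{ij}\in X^*$ representing the $t_{ij}$. Define the alphabet
\[
X_{\PB_n}=\{x\dn,x\up:x\in X\}\cup\{a_{ij},d_{ij}:i,j\in\bn\},
\]
and the morphism $X_{\PB_n}^*\to\PB_n$ given by
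\[
x\dn\mapsto\ol x\dn,\qquad x\up\mapsto\ol x\up,\qquad a_{ij}\mapsto(E_{ij},\id,\id,0),\qquad d_{ij}\mapsto(0,\id,\id,E_{ij}).
\]
For $w\in X^*$, the words $w\dn$ and $w\up$ are formed letter by letter. For $A\in\B_n$, let $a(A)$ and $d(A)$ be the products, in lexicographic order, of the letters $a_{ij}$ and $d_{ij}$ with $(i,j)\in A$. Let $R_{\PB_n}$ consist of the following relations, for all $(u,v)\in R$, $x,y\in X$ and $i,j,k,l\in\bn$:
\begin{gather}
\label{P1} u\dn=v\dn,\qquad u\up=v\up,\qquad x\dn y\up=y\up x\dn,\\
\label{P2} a_{ij}^2=a_{ij},\qquad a_{ij}a_{kl}=a_{kl}a_{ij},\qquad d_{ij}^2=d_{ij},\qquad d_{ij}d_{kl}=d_{kl}d_{ij},\\
\label{P3} x\dn a_{ij}=a(\ol xE_{ij})\,x\dn,\qquad x\up a_{ij}=a(E_{ij}\ol x\tr)\,x\up,\\
\label{P4} d_{ij}x\dn=x\dn\,d(E_{ij}\ol x),\qquad d_{ij}x\up=x\up\,d(\ol x\tr E_{ij}),\\
\label{P5} d_{ij}a_{kl}=\begin{cases}
a_{kl}\,w_{kj}\dn\,d_{ij}&\text{if $l=i$ and $k\neq j$,}\\
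a_{kl}\,w_{li}\up\,d_{ij}&\text{if $l\neq i$ and $k=j$,}\\
a_{kl}\,d_{ij}&\text{otherwise.}
\end{cases}
\end{gather}

\begin{theorem}\label{thm:PBn}
The monoid $\PB_n$ has presentation $\Mpres{X_{\PB_n}}{R_{\PB_n}}$.
\end{theorem}

\begin{proof}
The morphism is surjective by \eqref{eq:polar}. The relations hold by \eqref{eq:product}. For example, both sides of the first relation in \eqref{P3} represent $(\ol xE_{ij},\ol x,\id,0)$, and both sides of \eqref{P5} represent $(E_{kl},\ \id+E_{kl}E_{ij},\ \id+E_{ij}E_{kl},\ E_{ij})$.

Let $N$ be the monoid defined by the presentation. Let $N_a$, $N_0$ and $N_d$ be the submonoids generated by the $a_{ij}$, by the $x\dn$ and $x\up$, and by the $d_{ij}$, respectively. Relations \eqref{P3} and \eqref{P4} give $N_0N_a\sub N_aN_0$ and $N_dN_0\sub N_0N_d$. Moving a single letter $d_{ij}$ through a word in the $a_{kl}$ by \eqref{P5}, and then using the first inclusion, gives $d_{ij}N_a\sub N_aN_0d_{ij}$. Hence
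\[
d_{ij}N_aN_0N_d\sub N_aN_0d_{ij}N_0N_d\sub N_aN_0N_d.
\]
So $N_aN_0N_d$ contains the identity and is closed under left multiplication by every generator. It is therefore all of $N$.

By \eqref{P1} and \eqref{P2}, every word is now equivalent to one of the form $a(A)\,u\dn v\up\,d(D)$, with $A,D\in\B_n$ and $u,v\in X^*$. This word represents $(A,\ol u,\ol v\tr,D)$. That element determines $A$ and $D$, and determines $u$ and $v$ up to the relations $R$. By \eqref{P1}, two words representing the same element are therefore equivalent.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:PBn2}
We have $\rel(\PB_n)=(2+o(1))\,2^{2n^2}/(n!)^3$. This value is attained by applying Theorem \ref{thm:PBn} to the presentation $\Mpres{X_{\B_n}}{R_{\B_n}}$.
\end{theorem}

\begin{proof}
The presentation has $2|R_{\B_n}|+|X_{\B_n}|^2+4n^2|X_{\B_n}|+O(n^4)$ relations. By \eqref{eq:orbits} we have $|X_{\B_n}|^2=O(2^{2n^2}/(n!)^4)$, so the upper bound follows from Theorem \ref{thm:Bn}.

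For the lower bound, let $\pi\in\B_n$ be the identity or a prime, and suppose
\[
(A,B,C,D)(A',B',C',D')=\pi\dn.
\]
We compare entries in \eqref{eq:product}. The third entry shows that $C$ and $C'$ are permutations. In the second entry, $B(A'D)^\star B'=\pi$, at most one of the three factors is a non-unit. So $B$ and $B'$ lie in $\Sym_n\cup\Sym_n\pi\Sym_n$, and have no zero row or column. The first entry gives $A=0$ and $BA'C=0$, so $A'=0$. The fourth similarly gives $D'=D=0$. The two factors are therefore $(0,B,C,0)$ and $(0,B',C',0)$, with $BB'=\pi$.

Taking $\pi=\id$ shows that the units of $\PB_n$ are the elements $g\dn h\up$ with $g,h\in\Sym_n$. Taking $\pi$ prime shows that $\pi\dn$ is prime in $\PB_n$, and by symmetry so is $\pi\up$. Thus each class in $\Omega_n$, represented by $(\pi,\rho)$ say, gives two classes of pairs of primes in $\PB_n$: those of $(\pi\dn,\rho\dn)$ and $(\pi\up,\rho\up)$. By the description of the units, these $2|\Omega_n|$ classes are distinct. The products $\nabla\dn$ and $\nabla\up$ are idempotent non-units, so Lemma \ref{lem:pairs} gives $\rel(\PB_n)\geq2|\Omega_n|$. The result follows from \eqref{eq:Omega}.
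\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AMW} T.~Aird, J.~D. Mitchell and M.~T. Whyte. Short presentations for transformation monoids. arXiv:2406.19294.

\bibitem{CE} C.~Clark and J.~East. Presentations for wreath products involving symmetric inverse monoids and categories. arXiv:2204.06992.

\bibitem{dCG} D.~de Caen and D.~A. Gregory. Prime Boolean matrices. In \emph{Combinatorial Mathematics VII}, Lecture Notes in Math. 829. Springer, 1980.

\bibitem{Devadze} H.~M. Devadze. Generating sets of the semigroup of all binary relations in a finite set (Russian). \emph{Dokl. Akad. Nauk BSSR}, 12:765--768, 1968.

\bibitem{GM} O.~Ganyushkin and V.~Mazorchuk. \emph{Classical Finite Transformation Semigroups}. Springer, 2009.

\bibitem{GKKL} R.~M. Guralnick, W.~M. Kantor, M.~Kassabov and A.~Lubotzky. Presentations of finite simple groups: a quantitative approach. \emph{J. Amer. Math. Soc.}, 21:711--774, 2008.

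\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{HMSW} F.~Hivert, J.~D. Mitchell, F.~L. Smith and W.~A. Wilson. Minimal generating sets for matrix monoids. arXiv:2012.10323.

\bibitem{KR} K.~H. Kim and F.~W. Roush. On generating regular elements in the semigroup of binary relations. \emph{Semigroup Forum}, 14:29--32, 1977.

\bibitem{Konieczny} J.~Konieczny. A proof of Devadze's theorem on generators of the semigroup of Boolean matrices. \emph{Semigroup Forum}, 83:281--288, 2011.

\bibitem{MM} P.~Martin and V.~Mazorchuk. Partitioned binary relations. \emph{Math. Scand.}, 113:30--52, 2013.

\bibitem{PW} R.~J. Plemmons and M.~T. West. On the semigroup of binary relations. \emph{Pacific J. Math.}, 35:743--753, 1970.

\bibitem{Popova} L.~M. Popova. Defining relations in some semigroups of partial transformations of a finite set (Russian). \emph{Uchenye Zap. Leningrad. Gos. Ped. Inst.}, 218:191--212, 1961.

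\bibitem{RY} N.~Ru\v{s}kuc and Z.~Yayi. Relational depth of transformation semigroups and their ideals. arXiv:2604.02495.

\bibitem{Shitov} Y.~Shitov. Almost all Boolean matrices are prime. Preprint.

\end{thebibliography}

\end{document}
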